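\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal{E}_h}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Du}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Optimal Continuum Limits for Discrete NLS]
{Optimal Continuum Limits for Discrete Nonlinear Schr\"odinger Equations in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuum limit of the discrete nonlinear Schr\"odinger equation on $h\Z^d$ for initial data in $H^1$. We prove strong $L^2$ convergence at the rate $h^{1/2}$ in every dimension and for every power up to and including the energy-critical one. If the nonlinearity is defocusing and at least mass-critical, the error is $O(h+h^{1/2}|t|^{1/4})$ for all times, and this is optimal in both $h$ and $t$. These results improve a theorem of Hong and Yang \cite{HY2}, which gives $O(h^{1/2}e^{B|t|})$ for energy-subcritical powers in dimensions $d\le3$. We also show that exponential growth does occur for some focusing mass-subcritical equations. In dimensions $d\ge5$, the proof splits the error into a part that obeys Strichartz estimates and a part that need not disperse but has very small mass.
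\end{abstract}

\maketitle

\section{Introduction}

Replacing the Laplacian by a second difference is the most common way to turn a dispersive equation into a system of ordinary differential equations. The resulting lattice systems are also models in their own right, for instance for arrays of optical waveguides. In either reading, one wants to know how close the lattice solution is to the continuum solution when the mesh size $h$ is small, and for how long it stays close.

We study this question for the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+\lambda|u|^{p-1}u,\qquad u:\R\times\R^d\to\mathbb C,
\end{equation}
where $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing), and for the discrete equation (DNLS)
\begin{equation}\label{DNLS}
i\partial_tu_h=-\Delta_hu_h+\lambda|u_h|^{p-1}u_h,\qquad u_h:\R\times h\Z^d\to\mathbb C,
\end{equation}
where
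$$\Delta_hf(x)=\frac1{h^2}\sum_{j=1}^d\big\{f(x+he_j)+f(x-he_j)-2f(x)\big\}.$$
Throughout the paper,
\begin{equation}\label{range}
1<p<\infty\quad\text{if }d=1,2,\qquad\qquad 1<p\le1+\tfrac4{d-2}\quad\text{if }d\ge3.
\end{equation}
This is the full range of the $H^1$ local theory for \eqref{NLS}. The power $1+\frac4{d-2}$ is called \textit{energy-critical}, and $1+\frac4d$ is called \textit{mass-critical}.

Kirkpatrick, Lenzmann and Staffilani \cite{KLS} proved weak convergence as $h\to0$ for a large class of one-dimensional lattices. Using the uniform Strichartz estimates of \cite{HY1}, Hong and Yang \cite{HY2} proved the $L^2$ error bound $Ah^{1/2}e^{B|t|}$ for $H^1$ data. They assumed that $d\le3$ and that $p$ is energy-subcritical (mass-subcritical if $\lambda=-1$), and they pointed out that the energy-critical power and the dimensions $d\ge4$ were left out. They also obtained the rate $h^{\alpha/(1+\alpha)}$ for the fractional operator $(-\Delta)^\alpha$ in one dimension. Later work treats the two-dimensional torus \cite{HKNY}, large boxes \cite{HKY}, fractional equations in two and three dimensions \cite{CA,W}, smoother data \cite{Cha}, and truncated $L^2$ data for the cubic equation on the line \cite{O}. Recently Choi \cite{Ch} obtained error bounds that are polynomial in time for the cubic equation on the circle, using the complete integrability of the limit equation.

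Our main result covers the whole range \eqref{range} in all dimensions. For the defocusing equation with $p\ge1+\frac4d$, it also replaces the exponential factor by the optimal power of $t$.

We relate the two equations in the same way as \cite{HY2}. The \textit{discretization} of a function $f$ on $\R^d$ and the \textit{linear interpolation} of a function $g$ on $h\Z^d$ are
$$f_h(x)=\frac1{h^d}\int_{[0,h)^d}f(x+y)\,dy,\qquad (p_hg)(x+y)=g(x)+D_hg(x)\cdot y.$$
Here $x\in h\Z^d$, $y\in[0,h)^d$, and $D_hg$ has components $h^{-1}\{g(\cdot+he_j)-g\}$. Given $u_0\in H^1(\R^d)$, let $u$ solve \eqref{NLS} with data $u_0$, and let $u_h$ solve \eqref{DNLS} with data $u_{h,0}=(u_0)_h$. The error is
$$\Err(t;u_0):=\|p_hu_h(t)-u(t)\|_{L^2(\R^d)}.$$
We measure the size of $u$ on a time interval $I$ by
\begin{equation}\label{size}
S_I(u):=\mu|I|+\int_I\int_{\R^d}|u|^{\frac{\sigma(d+2)}2}dxdt,\qquad\sigma:=\max\left\{p-1,\tfrac4d\right\},
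\end{equation}
where $\mu=1$ if $p<1+\frac4d$ and $\mu=0$ otherwise. This quantity is finite on every compact interval of existence.

\begin{thm}[Continuum limits]\label{main}
Let $d\ge1$, let $p$ satisfy \eqref{range}, and let $u_0\in H^1(\R^d)$. The following hold for all $h\in(0,1]$.
\begin{enumerate}[(i)]
\item If $\lambda=1$ and $p\ge1+\frac4d$, then
$$\Err(t;u_0)\le A\big(h+h^{\frac12}|t|^{\frac14}\big)\quad\text{for all }t\in\R.$$
\item If $\lambda=\pm1$ and $p<1+\frac4d$, then
$$\Err(t;u_0)\le Ah^{\frac12}e^{B|t|}\quad\text{for all }t\in\R.$$
\item Let $\lambda=\pm1$. If $u$ exists on a bounded or unbounded interval $I\ni0$, with $\|u\|_{L^\infty(I;H^1)}\le R$ and $S_I(u)<\infty$, then
$$\Err(t;u_0)\le Ae^{BS_I(u)}\big(h+h^{\frac12}|t|^{\frac14}\big)\quad\text{for all }t\in I.$$
\end{enumerate}
The constants $A,B$ are independent of $h$ and $t$. They depend only on $d$, $p$ and a bound for $\|u_0\|_{H^1}$ in (i) and (ii), and only on $d,p,R$ in (iii), except that for the energy-critical power $A$ may depend on $u_0$ and $I$.
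\end{thm}

The second theorem gives the corresponding lower bounds.

\begin{thm}[Optimality]\label{sharp}\
\begin{enumerate}[(i)]
\item In cases (i) and (ii) of Theorem \ref{main}, there is $c>0$ such that for all $u_0\in H^1$, $r>0$, $h\in(0,1]$ and $t\in\R$,
$$\sup_{\|\psi\|_{H^1}<r}\Err(t;u_0+\psi)\ge cr\min\big\{1,\,h+h^{\frac12}|t|^{\frac14}\big\}.$$
For each $t\neq0$ and each positive function $\omega(h)=o(h^{1/2})$, the data for which $\Err(t;u_0)=O(\omega(h))$ as $h\to0$ form a meagre subset of $H^1$.
\item Let $d=2$, $\lambda=-1$ and $1<p<3$. There are $R,C,c>0$ such that for all small $h$,
$$\sup_{\|u_0\|_{H^1}\le R}\ \sup_{0\le t\le C\log(1/h)}\Err(t;u_0)\ge c.$$
Hence, in these cases, the factor $e^{B|t|}$ in Theorem \ref{main} (ii) cannot be replaced by a subexponential one.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem1}
\begin{enumerate}[(i)]
\item For defocusing energy-subcritical powers $p\ge1+\frac4d$, the two theorems and the conservation of mass give
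\begin{equation}\label{twosided}
\sup_{\|u_0\|_{H^1}\le R}\Err(t;u_0)\sim_R\min\big\{1,\,h+h^{\frac12}|t|^{\frac14}\big\}.
\end{equation}
Thus the approximation is uniformly valid exactly for $|t|=o(h^{-2})$, whereas an exponential bound reaches only $|t|\ls\log(1/h)$. For the energy-critical power, \eqref{twosided} holds when $R$ is small (Remark \ref{small}).
\item The proof of Theorem \ref{sharp} (i) also shows that the rate $h^{\alpha/(1+\alpha)}$ in the fractional part of \cite[Theorem 1.1]{HY2} is optimal. We prove no new upper bound for fractional equations.
\item Two questions are not settled here. One is whether, for large energy-critical data, $A$ can be bounded in terms of $\|u_0\|_{H^1}$ alone. The other is the true growth in time when $p<1+\frac4d$, outside the cases of Theorem \ref{sharp} (ii).
\item For the cubic equation on the circle, Choi \cite{Ch} earlier proved optimality of the spatial rate in the sense of Baire category. He also showed that aliasing and modulational instability produce errors of order one at times $\sim\log(1/h)$. Theorem \ref{sharp} contains Euclidean counterparts of these two results.
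\end{enumerate}
\end{rem}

The main difficulty is that the lattice flow decays only like $|t|^{-d/3}$ at some frequencies of size $1/h$. In high dimensions this is too weak to control the nonlinear evolution of those frequencies. Our main tool, stated on the unit lattice, allows us to assume no dispersion for them at all. Let $P$ be the smooth cutoff to low frequencies defined in Section \ref{prelim}.

\begin{thm}[Splitting of the Duhamel term]\label{split}
Let $d\ge5$ and $1\le m<\frac{2d}{d+4}$. For $J=[a,b]$ and $f\in L^\infty(J;\ell^m(\Z^d))$, put
$$\Du(t)=\int_a^te^{i(t-t')\Delta_1}Pf(t')\,dt'.$$
Then $\Du=\Du_1+\Du_2$, where
$$\|\Du_1\|_{L^\infty(J;\ell^2)}+\|\Du_1\|_{L^2(J;\ell^{\frac{2d}{d-2}})}\le C\|\Du\|_{L^\infty(J;\ell^2)},\qquad\|\Du_2\|_{L^\infty(J;\ell^2)}\le C\|f\|_{L^\infty(J;\ell^m)}.$$
The constant $C$ depends only on $d$ and $m$.
\end{thm}

The proof of Theorem \ref{main} runs as follows. We smooth $u$ at the length scale $\ell=\max\{h,h^{1/2}|t|^{1/4}\}$ and sample it on the lattice. This gives an approximate solution of \eqref{DNLS} with a residual of size $O(\ell)$, and the task is to prove its stability (Proposition \ref{stability}). By the energy bound, the part of $u_h$ at frequencies $\sim1/h$ is $O(h)$ in $L^2$. For $d\le2$ this is enough. For $d=3,4$ we combine it with the weak lattice dispersion. For $d\ge5$, Theorem \ref{split} shows that the error obeys Strichartz estimates up to a remainder of size $O(h)$ in $L^2$, and a cancellation in the mass identity makes this remainder harmless. For the energy-critical power, the required smallness in $\dot H^1$ comes from comparing the two conserved energies.

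\begin{rem}
Several ingredients are borrowed. Ignat and Zuazua \cite{IZ} observed that a frequency cutoff restores the usual Strichartz estimates on the lattice. They put the cutoff in the scheme, while here it appears only in the proof. Carles and Su \cite{CS} used scattering to obtain global error bounds for time splitting methods. The almost orthogonality behind Theorem \ref{split} is the double Duhamel argument of \cite{CKSTT}, as used in dimensions $d\ge5$ by Tao \cite{T}. We combine it with a dyadic decomposition of Rademacher--Menshov type, as in Christ and Kiselev \cite{CK}.
\end{rem}

\subsection{Organization of the paper}
Section \ref{prelim} collects the tools on the lattice. Theorem \ref{split} is proved in Section \ref{secsplit}, and the stability estimate in Section \ref{secstab}. We deduce Theorem \ref{main} in Section \ref{secmain} and prove Theorem \ref{sharp} in Section \ref{secsharp}. The known facts about \eqref{NLS} that we use are stated in the appendix.

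\subsection{Notations}
Implicit constants in $\ls$ and $\sim$ may depend on $d$, $p$ and the $H^1$ bound $R$, but not on $h$, $\ell$ or the time interval. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and $L^qL^r$ for $L^q(J;L^r(\R^d))$ when the interval $J$ is clear. We put $\la t\ra=(1+|t|^2)^{1/2}$ and
$$\rho=\tfrac{2(d+2)}d,\qquad 2^*=\tfrac{2d}{d-2},\qquad2_*=\tfrac{2d}{d+2}.$$

\section{Preliminaries}\label{prelim}

\subsection{Basic theory}
We identify a function on $h\Z^d$ with the step function that is constant on each cube $x+[0,h)^d$, $x\in h\Z^d$, and we call it a \textit{lattice function}. Lattice norms are then ordinary Lebesgue norms. When $h=1$, lattice functions satisfy
\begin{equation}\label{nest}
\|f\|_r\le\|f\|_q\qquad(1\le q\le r\le\infty).
\end{equation}
The operators $D_h$ and $\Delta_h$ act on all functions on $\R^d$, and $\|D_hf\|_r\ls\|\nabla f\|_r$.

For fixed $h$, \eqref{DNLS} is a locally Lipschitz differential equation in $L^2$. It conserves $\|u_h\|_2$, so its solutions are global. It also conserves the energy
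$$E_h(u_h)=\tfrac12\|D_hu_h\|_2^2+\tfrac\lambda{p+1}\|u_h\|_{p+1}^{p+1}.$$

The continuous, piecewise multilinear interpolant $\tilde f$ of a lattice function $f$ satisfies $\|\tilde f\|_r\sim\|f\|_r$ and $\|\nabla\tilde f\|_2\ls\|D_hf\|_2$, by the equivalence of norms on a single cube. Hence every Gagliardo--Nirenberg or Sobolev inequality $\|f\|_r\ls\|f\|_q^{1-\theta}\|\nabla f\|_2^\theta$ on $\R^d$ holds for lattice functions with $D_h$ in place of $\nabla$, uniformly in $h$.

\subsection{Discretization, interpolation and sampling}
Discretization commutes with $D_h$. By Jensen's and Poincar\'e's inequalities and the definition of $p_h$,
\begin{equation}\label{disc}
\begin{aligned}
\|f_h\|_r&\le\|f\|_r,&\|f_h-f\|_r&\ls h\|\nabla f\|_r,\\
\|p_hg\|_2&\ls\|g\|_2,&\|p_hg-g\|_2&\ls h\|D_hg\|_2.
\end{aligned}
\end{equation}

Fix a real, even $\chi_0\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and put $\chi(\xi)=\prod_j\chi_0(\xi_j)$. Let $P_{\le N}$ be the Fourier multiplier on $\R^d$ with symbol $\chi(\xi/N)$. For $\ell\ge h$, define the lattice function $\Pi f=\Pi_{h,\ell}f$ by
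$$\Pi f(x)=P_{\le1/(2\ell)}f(x),\qquad x\in h\Z^d.$$
The operator $\Pi$ commutes with $D_h$ and $\Delta_h$.

\begin{lem}[Smooth sampling]\label{sampling}
There is a function $k\ge0$, depending on $\ell$, with $\|k\|_1\ls1$, such that
$$|\Pi f|\le k*|f|,\qquad|\Pi f-f|\le\ell\,k*|\nabla f|.$$
Moreover, $\|\Delta_h\Pi f-\Pi\Delta f\|_2\ls h^2\ell^{-3}\|\nabla f\|_2$.
\end{lem}

\begin{proof}
Since $h\le\ell$, we have $\Pi f(x)=\int K(x,y)f(x-y)dy$ on $\R^d$, where $\int K(x,y)dy=1$ and $|K(x,y)|\ls\ell^{-d}\la y/\ell\ra^{-d-2}$. This gives the first bound. The second follows from
$$|f(x-y)-f(x)|\le|y|\int_0^1|\nabla f(x-\theta y)|\,d\theta.$$
Finally, $\Delta_h\Pi f-\Pi\Delta f=\Pi(\Delta_h-\Delta)P_{\le1/\ell}f$, and the symbol of $\Delta_h-\Delta$ is $O(h^2|\xi|^4)$.
\end{proof}

\subsection{Strichartz estimates}
On a time interval $J$, let
$$X=L^\infty L^2\cap L^\rho L^\rho\cap L^2L^{2^*},\qquad Y=L^1L^2+L^{\rho'}L^{\rho'}+L^2L^{2_*},$$
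where the third space in each is omitted if $d\le2$. Both norms are monotone in $|f|$ and invariant under translations in space. By H\"older's inequality, $\|fg\|_{L^1L^1}\le\|f\|_Y\|g\|_X$ and
\begin{equation}\label{holder}
\|Vg\|_Y\le\min\Big\{\|V\|_{L^1L^\infty},\ \|V\|_{L^{\frac{d+2}2}L^{\frac{d+2}2}},\ \|V\|_{L^\infty L^{\frac d2}}\Big\}\|g\|_X,
\end{equation}
again without the third entry if $d\le2$.

For the rest of this section, let $h=1$ and $D=D_1$. Let $P$ be the Fourier multiplier on $\Z^d$ with symbol $\chi(\xi)$, $\xi\in[-\pi,\pi)^d$. It is bounded on every $\ell^r$, and
\begin{equation}\label{high}
P\Pi=\Pi,\qquad\|(1-P)f\|_2\ls\|Df\|_2.
\end{equation}

\begin{lem}[Low frequencies; cf.\ \cite{IZ}]\label{low}
For lattice functions and $1\le m\le2$,
\begin{equation}\label{decay}
\|e^{it\Delta_1}Pf\|_{m'}\ls\la t\ra^{-d(\frac1m-\frac12)}\|f\|_m.
\end{equation}
If $i\partial_tz+\Delta_1z=f$ on $J=[a,b]$, then $\|Pz\|_X\ls\|z(a)\|_2+\|f\|_Y$.
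\end{lem}

\begin{proof}
Let $\tilde P$ be the multiplier with symbol $\mathbf 1_{[-1,1]^d}$. The kernel of $e^{it\Delta_1}\tilde P$ is a product of $d$ integrals $\frac1{2\pi}\int_{-1}^1e^{ix_j\xi-it(2-2\cos\xi)}d\xi$. Each is $O(\la t\ra^{-1/2})$ by van der Corput's lemma. Since $P=\tilde PP$, interpolation gives \eqref{decay}, and \cite[Theorem 1.2]{KT}, applied to $e^{it\Delta_1}\tilde P$, gives the second claim. Here the summands in a decomposition of $f$ in $Y$ may be taken to be lattice functions, by averaging over cubes.
\end{proof}

The next lemma sums Strichartz estimates over short intervals, a device familiar from \cite{BGT}.

\begin{lem}[All frequencies]\label{short}
Let $2\le q<\infty$ and $q>6/d$. If $i\partial_tw+\Delta_1w=f$ on $J\times\Z^d$ and $\|w\|_{L^\infty L^2}\le\omega$, then
$$\int_J\|w\|_\infty^qdt\ls\omega^q+\omega^{q-1}\|f\|_{L^1L^2}.$$
\end{lem}

\begin{proof}
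By \cite{SK}, $\|e^{it\Delta_1}g\|_\infty\ls\la t\ra^{-d/3}\|g\|_1$. As $\la t\ra^{-d/3}\in L^{q/2}(\R)$, the $TT^*$ argument and Young's inequality give $\|e^{it\Delta_1}g\|_{L^qL^\infty}\ls\|g\|_2$. We may assume $\omega>0$. Divide $J$ into at most $1+\|f\|_{L^1L^2}/\omega$ intervals on which the $L^1L^2$ norm of $f$ is at most $\omega$. On each of them, the $L^qL^\infty$ norm of $w$ is $O(\omega)$. Summing the $q$-th powers proves the lemma.
\end{proof}

\section{Splitting of the Duhamel Term (Proof of Theorem \ref{split})}\label{secsplit}

Put $\beta=d(\frac1m-\frac12)>2$ and $\gamma=\|f\|_{L^\infty L^m}$. We may assume $\gamma>0$. Let $g(t)=e^{-it\Delta_1}Pf(t)$, so that $\Du(t)=e^{it\Delta_1}\int_a^tg$. By \eqref{decay}, $|\la g(t),g(t')\ra|\ls\gamma^2\la t-t'\ra^{-\beta}$. Since $\beta>2$, there is $\kappa=C(d,m)\gamma$ such that
\begin{equation}\label{double}
\int_a^c\int_c^b|\la g(t),g(t')\ra|\,dt'dt\le\frac{\kappa^2}4\qquad\text{for all }c\in J.
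\end{equation}

Let $t_0=a$, and let $t_j$ be the first time $t\in(t_{j-1},b]$ at which $\|\int_{t_{j-1}}^tg\|_2=\kappa$, if there is one. Since $g$ is bounded in $L^2$, this process stops after a finite number $n\ge0$ of steps. Put $\phi_j=\int_{t_{j-1}}^{t_j}g$, let $j(t)$ be the largest $j$ with $t_j\le t$, and define
$$\Du_1(t)=e^{it\Delta_1}\sum_{1\le j\le j(t)}\phi_j,\qquad\Du_2=\Du-\Du_1.$$
Then $\|\Du_2(t)\|_2\le\kappa$ and $\|\Du_1(t)\|_2=\|\Du(t_{j(t)})\|_2$. It remains to bound $\Du_1$ in $L^2L^{2^*}$.

Let $B\subset\{1,\dots,n\}$ be a block of consecutive indices, and put $\phi_B=\sum_{j\in B}\phi_j$. We have
$$\|\phi_B\|_2^2=|B|\kappa^2+2\operatorname{Re}\sum_{j\in B}\Big\la\phi_j,\sum_{k\in B,\,k>j}\phi_k\Big\ra.$$
By \eqref{double} with $c=t_j$, each inner product has modulus at most $\kappa^2/4$. Therefore
\begin{equation}\label{block}
\tfrac12|B|\kappa^2\le\|\phi_B\|_2^2\le\tfrac32|B|\kappa^2.
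\end{equation}
Taking $B=\{1,\dots,n\}$, we obtain
\begin{equation}\label{count}
n^{\frac12}\gamma\ls\|\Du\|_{L^\infty L^2}.
\end{equation}

Let $t_B=t_{\max B}$. For $t\ge t_B$, integrating \eqref{decay} gives $\|e^{it\Delta_1}\phi_B\|_{m'}\ls\gamma\la t-t_B\ra^{1-\beta}$. Since $\frac1{2^*}=(1-\frac1\beta)\frac12+\frac1\beta\frac1{m'}$, interpolation with \eqref{block} yields
$$\|e^{it\Delta_1}\phi_B\|_{2^*}\ls\gamma|B|^{\frac12-\frac1{2\beta}}\la t-t_B\ra^{-(1-\frac1\beta)}.$$
As $1-\frac1\beta>\frac12$, it follows that
\begin{equation}\label{gain}
\|e^{it\Delta_1}\phi_B\|_{L^2([t_B,\infty);L^{2^*})}\ls\gamma|B|^{\frac12-\frac1{2\beta}}.
\end{equation}
This improves on the Strichartz estimate by the factor $|B|^{-1/(2\beta)}$, which will make the sum over dyadic scales converge.

For integers $l,k\ge0$ with $(2k+1)2^l\le n$, let
$$B_{l,k}=\{2k2^l+1,\dots,(2k+1)2^l\},\qquad J_{l,k}=\{t\in J:(2k+1)2^l\le j(t)<(2k+2)2^l\}.$$
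By the binary expansion of $j(t)$, the set $\{1,\dots,j(t)\}$ is the disjoint union of those $B_{l,k}$ for which $t\in J_{l,k}$. Thus
$$\Du_1(t)=\sum_l\sum_k\mathbf 1_{J_{l,k}}(t)\,e^{it\Delta_1}\phi_{B_{l,k}}.$$
For fixed $l$ there are at most $n2^{-l}$ values of $k$. The sets $J_{l,k}$ are then disjoint, and $J_{l,k}\subset[t_{B_{l,k}},\infty)$. By \eqref{gain},
$$\|\Du_1\|_{L^2L^{2^*}}\ls\sum_{l\ge0}(n2^{-l})^{\frac12}\,\gamma\,2^{l(\frac12-\frac1{2\beta})}\ls n^{\frac12}\gamma.$$
Together with \eqref{count}, this proves Theorem \ref{split}.\qed

\section{Uniform Stability for Nonlinear Solutions}\label{secstab}

This section contains the main nonlinear estimate. The interval in it may be very long, provided that the size \eqref{size} of $u$ on it is small.

\begin{prop}[Stability]\label{stability}
Assume \eqref{range}. For every $R>0$ there are $\delta\in(0,1)$ and $C_1\ge1$ with the following property. Let $0<h\le\ell\le\delta$, and let $J=[a,b]$ satisfy $|J|\le\ell^4/h^2$. Let $u$ and $u_h$ solve \eqref{NLS} and \eqref{DNLS} on $J$, and put $z=u_h-\Pi_{h,\ell}u$. Suppose that $S_J(u)\le\delta$ and that on $J$,
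$$\|u\|_{H^1}\le R,\qquad\|u_h\|_2+\|D_hu_h\|_2\le R,\qquad\|z\|_2\le\delta.$$
If $p$ is energy-critical, suppose also that $\|D_hz\|_2\le\delta$ on $J$. Then
$$\sup_{t\in J}\|z(t)\|_2\le C_1\big(\|z(a)\|_2+\ell\big).$$
\end{prop}

In the proof, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly for fixed $d,p,R$.

\subsection{Reduction to the unit lattice}
We apply the rescaling $f\mapsto h^{2/\sigma}f(h^2t,hx)$ to all functions. We call the rescaled lattice solution $U$, keep the names $u$, $z$ and $J=[a,b]$ for the other rescaled objects, and put $v=U-z$. Let
$$s=\frac d2-\frac2\sigma\in[0,1],\qquad\eta=h^{1-s},\qquad\tau=\Big(\frac\ell h\Big)^4,\qquad\eps=\eta\tau^{\frac14}=h^{-s}\ell.$$
Then $v=\Pi u$ with $\Pi=\Pi_{1,\tau^{1/4}}$, and $s=1$ exactly when $p$ is energy-critical. The rescaling multiplies $L^2$ norms by $h^{-s}$ and preserves the integral in \eqref{size}. So we must prove that
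\begin{equation}\label{goal}
M:=\|z\|_{L^\infty L^2}\ls\|z(a)\|_2+\eps.
\end{equation}
The hypotheses give $\mu h^2|J|\le\delta$ and
\begin{equation}\label{basic}
|J|\le\tau,\qquad1\le\tau\le h^{-4},\qquad h\|u\|_2+h\|U\|_2+\|\nabla u\|_2+\|DU\|_2\ls\eta\le1.
\end{equation}

In both equations the nonlinearity becomes $F(\zeta)=\lambda g(|\zeta|)\zeta$, where
\begin{equation}\label{g}
g(r)=h^2(h^{-2/\sigma}r)^{p-1}\le\mu h^2+r^\sigma.
\end{equation}
In particular, $|F(\zeta)-F(\zeta')|\ls(\mu h^2+|\zeta|^\sigma+|\zeta'|^\sigma)|\zeta-\zeta'|$. By \eqref{holder}, Lemma \ref{sampling} and the smallness of the size,
\begin{equation}\label{pot}
\big\|(\mu h^2+|u|^\sigma+|v|^\sigma)f\big\|_Y\le o(1)\|f\|_X.
\end{equation}

Let $w=(1-P)U$. By \eqref{high}, $w=(1-P)z$ and $\|w\|_2\ls\|Dz\|_2$. Using also the inequality $\|z\|_{d\sigma/2}\ls\|z\|_2^{1-s}\|Dz\|_2^s$ and its analogue for $u$, we find that on $J$,
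\begin{equation}\label{smallness}
\|u\|_{\frac{d\sigma}2}\ls1,\qquad\|z\|_{\frac{d\sigma}2}=o(1),\qquad\omega:=\|w\|_{L^\infty L^2}\ls\eta,\qquad\omega=o(1).
\end{equation}
Indeed, the two small quantities are $O(\delta^{1-s})$ if $s<1$, and they are $O(\delta)$ by the additional hypothesis if $s=1$. By \eqref{nest}, the functions $v,z,U,w$ are pointwise $O(1)$.

The error solves
\begin{equation}\label{erroreq}
i\partial_tz+\Delta_1z=F(U)-F(v)-\Res,\qquad\Res=(\Delta_1\Pi u-\Pi\Delta u)+\Pi F(u)-F(v).
\end{equation}

\begin{lem}[Consistency]\label{consistency}
For small $\delta$, we have $\|\nabla u\|_X\ls\eta$ and $\|\Res\|_Y\ls\eps$. If $d\ge5$, then also
$$\|v\|_{L^2L^{\frac{2d}{d-4}}}\ls\eta,\qquad\|\Res\|_{L^1L^2}\ls\eta\tau^{\frac12}.$$
\end{lem}

\begin{proof}
By \eqref{pot}, $\|\nabla F(u)\|_Y\le o(1)\|\nabla u\|_X$, and the last norm is finite by the local theory. The Strichartz estimates on $\R^d$ then give $\|\nabla u\|_X+\|\nabla F(u)\|_Y\ls\eta$. By Lemma \ref{sampling} and \eqref{pot},
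\begin{align*}
\|\Delta_1\Pi u-\Pi\Delta u\|_{L^1L^2}&\ls\tau\cdot\tau^{-\frac34}\eta=\eps,\\
\|\Pi F(u)-F(u)\|_Y&\ls\tau^{\frac14}\|\nabla F(u)\|_Y\ls\eps,\\
\|F(u)-F(v)\|_Y&\ls\|u-v\|_X\ls\tau^{\frac14}\|\nabla u\|_X\ls\eps.
\end{align*}
Hence $\|\Res\|_Y\ls\eps$.

Let $d\ge5$. By Sobolev's inequality, $u$ is $O(\eta)$ in $L^2L^{2d/(d-4)}$, and therefore so is $v$. Since $\mu h^2|J|\le\min\{1,h^2\tau\}\le h\tau^{1/2}$, we get from \eqref{basic} and \eqref{smallness} that
$$\|F(u)\|_{L^1L^2}\le h\tau^{\frac12}\|u\|_{L^\infty L^2}+\tau^{\frac12}\|u\|^\sigma_{L^\infty L^{\frac{d\sigma}2}}\|u\|_{L^2L^{\frac{2d}{d-4}}}\ls\eta\tau^{\frac12}.$$
The same bound holds for $F(v)$ and $\Pi F(u)$. As $\eps\le\eta\tau^{1/2}$, the last claim follows.
\end{proof}

If $z=z_1+z_2$ is any decomposition, then at each point $|z|\le2|z_1|$ or $|z|\le2|z_2|$. Consequently,
\begin{equation}\label{pointwise}
|F(U)-F(v)|\ls(\mu h^2+|v|^\sigma+|z|^\sigma)|z_1|+(\mu h^2+|v|^\sigma+|z_2|^\sigma)|z_2|.
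\end{equation}
For $d\ge3$, the bounds \eqref{holder}, \eqref{pot} and \eqref{smallness} show that
\begin{equation}\label{first}
\big\|(\mu h^2+|v|^\sigma+|z|^\sigma)z_1\big\|_Y\le o(1)\|z_1\|_X.
\end{equation}
All norms absorbed below are finite, because $z\in C(J;\ell^2)$ and $J$ is compact.

\subsection{Dimensions one and two}
Here $\rho\ge4$, so \eqref{nest} gives $\|w\|_X\ls\tau^{1/\rho}\eta\le\eps$. Next, the Gagliardo--Nirenberg inequality and \eqref{basic} give
\begin{align*}
\|z\|_\infty&\ls\|z\|_2^{\frac12}\|Dz\|_2^{\frac12}\ls h^{2/\sigma}&&\text{if }d=1,\\
\|z\|_{2\sigma}^{2\sigma}&\ls\|z\|_4^4\|Dz\|_2^{2\sigma-4}\ls h^{4s}\|z\|_4^4&&\text{if }d=2.
\end{align*}
In both cases it follows that $\int|z|^{\sigma(d+2)/2}dx\ls h^{s\rho}\|z\|_\rho^\rho$. We apply Lemma \ref{low} to \eqref{erroreq} and use \eqref{holder}, \eqref{pot} and Lemma \ref{consistency} to obtain
$$\|z\|_X\ls\|z(a)\|_2+\eps+o(1)\|z\|_X+\big(h^s\|z\|_X\big)^{\frac4d}\|z\|_X.$$
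This holds on every subinterval $[a,b']$, and $h^s(\|z(a)\|_2+\eps)\le2\delta$. For small $\delta$, continuity in $b'$ gives $\|z\|_X\ls\|z(a)\|_2+\eps$, which implies \eqref{goal}.

\subsection{Dimensions three and four}
Put $K=\eps+\|Pz\|_X$. We use \eqref{pointwise} with $z_1=Pz$ and $z_2=w$. Clearly $\|\mu h^2w\|_{L^1L^2}\ls\eta$. By \eqref{nest} and H\"older's inequality,
$$\||v|^\sigma w\|_{L^2L^{2_*}}\le\omega\||v|^\sigma\|_{L^2L^d}\le\omega\tau^{\frac12-\frac2{d+2}}\||v|^\sigma\|_{L^{\frac{d+2}2}L^{\frac{d+2}2}}\ls\eps.$$
Since $\sigma\ge4/d$ and $\|w\|_\infty\le\omega$, we also have
$$\||w|^{\sigma+1}\|_{L^2L^{2_*}}^2\le\omega^{2+\frac4d}\int_J\|w\|_\infty^{2\sigma-\frac4d}dt\le\omega^{2+\sigma}\int_J\|w\|_\infty^\sigma dt=:W.$$
Lemmas \ref{low} and \ref{consistency} and \eqref{first} now give $K\ls\|z(a)\|_2+\eps+W^{1/2}$. Since $M\ls K$, it suffices to prove that
\begin{equation}\label{W}
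W\ls\eps^2+o(1)K^2.
\end{equation}

We need two observations. First, $\|v\|_\infty^2\ls\|\nabla u\|_2\|\nabla u\|_{2^*}$. For $d=3$ this follows from $\|u\|_\infty^2\ls\|u\|_6\|\nabla u\|_6$, and for $d=4$ from $\|v\|_\infty\le\|v\|_8\ls\|\nabla u\|_{8/3}$. Hence $\|v\|_{L^4L^\infty}\ls\eta$, and
\begin{equation}\label{lowinfty}
\|U-w\|_{L^2L^\infty}\le\tau^{\frac14}\|v\|_{L^4L^\infty}+\|Pz\|_{L^2L^{2^*}}\ls K.
\end{equation}
Second, $i\partial_tw+\Delta_1w=(1-P)F(U)$, and by \eqref{high},
$$\|(1-P)F(U)\|_2\ls\|DF(U)\|_2\ls(\mu h^2+\|U\|_\infty^\sigma)\eta.$$
Thus Lemma \ref{short} gives
\begin{equation}\label{wq}
\int_J\|w\|_\infty^qdt\ls\omega^{q-1}\eta\Big(1+\int_J\|U\|_\infty^\sigma dt\Big)\qquad\text{if }q\ge2\text{ and }q>\tfrac6d.
\end{equation}

\textit{Case 1: $d=3$ and $\sigma\le2$.} Here $\eta^\sigma=h^{2-\sigma/2}\le h\le\tau^{-1/4}$. Therefore $W\ls\eta^{2+2\sigma}\tau\le\eps^2$.

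\textit{Case 2: $d=3$ and $\sigma>2$, or $d=4$ and $\sigma=2$.} Take $q=\sigma$ in \eqref{wq}. Since $U-w$ is bounded, \eqref{lowinfty} and \eqref{smallness} yield
$$\int_J\|w\|_\infty^\sigma dt\le o(1)\Big(1+K^2+\int_J\|w\|_\infty^\sigma dt\Big).$$
Absorbing the last term, we get $W\ls\omega^{2+\sigma}(1+K^2)\ls\eta^2+o(1)K^2$.

\textit{Case 3: $d=4$ and $\sigma<2$.} Here $\eta^\sigma=h^{2-\sigma}$, so
$$\eta^2\tau^{1-\frac\sigma2}=(\eta h\tau^{\frac12})^{2-\sigma}\le\eps^{2-\sigma}.$$
Let $Q=\|w\|_{L^2L^\infty}$. By \eqref{wq} with $q=2$, H\"older's inequality in time and \eqref{lowinfty},
$$Q^2\ls\eta^2+\eta^2\tau^{1-\frac\sigma2}(K+Q)^\sigma\ls K^{2-\sigma}(K+Q)^\sigma.$$
Hence $Q\ls K$, and $W\ls\omega^\sigma\eta^2\tau^{1-\sigma/2}Q^\sigma\le o(1)K^2$.

This proves \eqref{W} in all cases.

\subsection{Dimensions five and higher}
We first show that, apart from a remainder of size $\omega$, the Strichartz norm of $z$ is controlled by its $L^2$ norm.

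\begin{lem}[Structure of the error]\label{structure}
For small $\delta$, there are lattice functions $z_1,z_2$ with
$$z=z_1+z_2,\qquad\|z_1\|_X\ls M+\eps,\qquad\|z_2\|_{L^\infty L^2}\le2\omega.$$
\end{lem}

\begin{proof}
Call a decomposition $z=z_1+z_2$ into lattice functions \textit{good} if $z_1\in X$ and $\|z_2\|_{L^\infty L^2}\le2\omega$. The decomposition $z=Pz+w$ is good. From any good decomposition we will construct another one, $z=z_1'+z_2'$, such that
\begin{equation}\label{improve}
\|z_1'\|_X\le C(M+\eps)+o(1)\|z_1\|_X.
\end{equation}
Taking the infimum over all good decompositions then proves the lemma.

Let $q=\frac d2-\frac13>2$ and $\frac1m=\frac12+\frac1q$, so that $1<m<\frac{2d}{d+4}$. Define
$$\nu(t)=\int|v(t)|^{\frac{\sigma(d+2)}2}dx,\qquad\Lambda(t)=\tau^{-\frac34}+\delta^{-1}\tau^{\frac14}\nu(t).$$
Then $\int_J\Lambda\,dt\ls\tau^{1/4}$ and $\Lambda\ge\tau^{-3/4}\ge h^3$. Put
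$$V_1=|v|^\sigma\mathbf 1_{\{|v|^\sigma>\Lambda\}},\qquad V_2=|z_2|^\sigma\mathbf 1_{\{|z_2|^\sigma>\Lambda\}}.$$
Both functions are $o(1)$ in $L^\infty L^q$. Indeed, since $\frac{d+2}2-q=\frac43$,
$$\|V_1\|_q^q\le\frac\nu\Lambda\,\Lambda^{-\frac13}\le\delta\tau^{-\frac14}\tau^{\frac14}=\delta.$$
For $V_2$, note that $\sigma q=2+\sigma(s-\frac13)$. If $s\ge\frac13$, then $\|V_2\|_q\le(2\omega)^\sigma=o(1)$ by \eqref{nest}. If $s<\frac13$, then
$$\|V_2\|_q^q\le\Lambda^{s-\frac13}\|z_2\|_2^2\ls h^{3s-1}\eta^2=h^{1+s}\le\delta.$$

The second term in \eqref{pointwise} is at most $(\mu h^2+2\Lambda)|z_2|+(V_1+V_2)|z_2|$. The first of these two summands is $O(\tau^{1/4}\omega)=O(\eps)$ in $L^1L^2$. By \eqref{first} and Lemma \ref{consistency}, we can therefore write the right side of \eqref{erroreq} as a sum $f_1+f_2$ of lattice functions with
$$\|f_1\|_Y\ls\eps+o(1)\|z_1\|_X,\qquad\|f_2\|_{L^\infty L^m}\le o(1)\omega.$$
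Accordingly, $Pz=y+\Du$, where $\Du(t)=-i\int_a^te^{i(t-t')\Delta_1}Pf_2(t')dt'$ and, by Lemma \ref{low}, $\|y\|_X\ls M+\|f_1\|_Y$. We do not estimate $\Du$ in $L^2$ through $f_2$. Instead we use
$$\|\Du\|_{L^\infty L^2}=\|Pz-y\|_{L^\infty L^2}\ls M+\|f_1\|_Y.$$
By Theorem \ref{split}, $\Du=\Du_1+\Du_2$ with $\|\Du_1\|_X\ls M+\|f_1\|_Y$ and $\|\Du_2\|_{L^\infty L^2}\le o(1)\omega$. (The $L^\rho L^\rho$ norm is obtained by interpolation.) For small $\delta$, the pair $z_1'=y+\Du_1$, $z_2'=w+\Du_2$ is a good decomposition satisfying \eqref{improve}.
\end{proof}

It remains to estimate $M$. By \eqref{erroreq},
\begin{equation}\label{mass}
\frac d{dt}\|z\|_2^2=2\operatorname{Im}\int\big(F(U)-F(v)-\Res\big)\bar z\,dx.
\end{equation}
With $z_1,z_2$ from Lemma \ref{structure}, Lemma \ref{consistency} gives
$$\|\Res\bar z\|_{L^1L^1}\le\|\Res\|_Y\|z_1\|_X+2\omega\|\Res\|_{L^1L^2}\ls\eps(M+\eps)+\eta^2\tau^{\frac12}\ls\eps(M+\eps).$$
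For the remaining term, write $\lambda(F(U)-F(v))=g(|U|)z+\{g(|U|)-g(|v|)\}v$. The first summand does not contribute to \eqref{mass}, since $g$ is real. As $g$ is a multiple of a positive power and $\max\{|U|,|v|\}\sim|v|+|z|$, we obtain from \eqref{g} that
$$\big|\operatorname{Im}\{(F(U)-F(v))\bar z\}\big|\ls\frac{g(|v|+|z|)}{|v|+|z|}|v||z|^2\le\mu h^2|z|^2+|v||z|^2(|v|+|z|)^{\sigma-1}.$$
The space-time integral of $\mu h^2|z|^2$ is at most $\delta M^2$. Where $|z|\le2|z_1|$, the last term is $\ls(|v|^\sigma+|z|^\sigma)|z_1|^2$, whose integral is $o(1)\|z_1\|_X^2$ by \eqref{first}. Elsewhere $|z|\le2|z_2|$. There we use $\frac4d\le\min\{1,\sigma\}$ and $|v|+|z|\ls1$ to bound the last term by
$$|v||z|^{1+\frac4d}(|v|+|z|)^{\sigma-\frac4d}\ls|v||z_2|^{1+\frac4d}.$$
By H\"older's inequality and Lemma \ref{consistency},
$$\int_J\int|v||z_2|^{1+\frac4d}dxdt\le\tau^{\frac12}\|v\|_{L^2L^{\frac{2d}{d-4}}}(2\omega)^{1+\frac4d}\ls\tau^{\frac12}\eta^2=\eps^2.$$
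Integrating \eqref{mass}, we conclude that
$$M^2\le\|z(a)\|_2^2+o(1)(M+\eps)^2+C\eps(M+\eps).$$
This gives \eqref{goal} and completes the proof of Proposition \ref{stability}.\qed

\section{Proof of the Main Theorem}\label{secmain}

Let $u$, $I$ and $R$ be as in Theorem \ref{main} (iii). We return to the original variables, and write $v=\Pi_{h,\ell}u$ and $z=u_h-v$. The next lemma shows that the hypotheses on gradients in Proposition \ref{stability} hold as long as $z$ is small in $L^2$.

\begin{lem}[Energy comparison]\label{energy}
There is $R_1=R_1(d,p,R)\ge R$ such that for each $\delta\in(0,1)$ there is $\delta_1\in(0,\delta]$ with the following property. If $h\le\ell\le\delta_1$, $[0,T]\subset I$ and $\|z\|_2\le\delta_1$ on $[0,T]$, then
$$\|u_h\|_2+\|D_hu_h\|_2\le R_1\quad\text{on }[0,T].$$
If $p$ is energy-critical, then also $\|D_hz\|_2\le\delta$ on $[0,T]$. If it is not, then $\delta_1$ depends only on $d,p,R,\delta$.
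\end{lem}

\begin{proof}
The function $G(t)=\|D_hz(t)\|_2$ is continuous, and $G(0)\ls1$. Since $\|u_h\|_2\le R$ and $\|D_hv\|_2\ls1$, it suffices to estimate $G$.

Suppose that $p$ is energy-subcritical, so that $\theta=d(\frac12-\frac1{p+1})<1$. We have $E_h(u_{h,0})\ls1$ and $\|v\|_{p+1}\ls1$. By the conservation of $E_h$ and the Gagliardo--Nirenberg inequality,
$$G^2\ls1+\|z\|_{p+1}^{p+1}\ls1+\big(\delta_1^{1-\theta}G^\theta\big)^{p+1}.$$
For small $\delta_1$, continuity gives $G\ls1$ on $[0,T]$.

Now let $p+1=2^*$. In the rest of this proof, $o(1)$ denotes a quantity that tends to zero with $\delta_1$, for the fixed solution $u$ and uniformly in $t,h,\ell$. Put $N=\delta_1^{-1/2}$, $u_{lo}=P_{\le N}u$ and $u_{hi}=u-u_{lo}$. By Lemma \ref{tight} and the Sobolev and Bernstein inequalities,
$$\|\nabla u_{hi}\|_2+\|u_{hi}\|_{2^*}=o(1),\qquad\|\nabla^2u_{lo}\|_2+\|\nabla u_{lo}\|_{2^*}+\|u_{lo}\|_{2p}^p\ls N.$$
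We write $D_h\Pi u_{lo}-\nabla u_{lo}=\Pi(D_h-\nabla)u_{lo}+(\Pi-1)\nabla u_{lo}$. Lemma \ref{sampling} then gives
$$\|D_hv-\nabla u\|_2+\|v-u\|_{2^*}\ls\ell N+o(1)=o(1).$$
By \eqref{disc}, the same holds at $t=0$ with $u_{h,0}$ in place of $v$. Hence $G(0)=o(1)$. Moreover, by the two conservation laws,
$$E_h(v(t))=E(u(t))+o(1)=E(u_0)+o(1)=E_h(u_{h,0})+o(1)=E_h(v(t)+z(t))+o(1).$$
Expanding the last energy, we find
$$G^2\ls o(1)+|\la D_hv,D_hz\ra|+\int|v|^p|z|\,dx+\|z\|_{2^*}^{2^*}.$$
In the two middle terms we split $v=\Pi u_{lo}+\Pi u_{hi}$. After summation by parts, the first piece contributes
$$\ls\big(\|\Delta_h\Pi u_{lo}\|_2+\|\Pi u_{lo}\|_{2p}^p\big)\|z\|_2\ls N\delta_1=o(1).$$
The second contributes $o(1)G$, since $\|z\|_{2^*}\ls G$. Thus $G^2\ls o(1)+G^{2^*}$. As $2^*>2$ and $G(0)=o(1)$, continuity gives $G=o(1)$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
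We begin with (iii). By time reversal, it suffices to estimate the error at a time $T\in I$ with $T\ge0$. Let $R_1$ be given by Lemma \ref{energy}. Let $\delta$ and $C_1$ be given by Proposition \ref{stability} for the bound $R_1$, and then let $\delta_1$ be given by Lemma \ref{energy}. Put
$$\ell=\max\{h,h^{\frac12}T^{\frac14}\},$$
so that $T\le\ell^4/h^2$. Divide $[0,T]$ into $n\le1+S_I(u)/\delta$ intervals on which the size of $u$ is at most $\delta$. By \eqref{disc} and Lemma \ref{sampling}, $\|z(0)\|_2\le C_2\ell$ for some $C_2=C_2(d,R)\ge1$. Let $M=C_2(2C_1)^n\ell$.

If $M\ge\delta_1$, then the conservation of mass gives $\Err(T;u_0)\ls1\le M/\delta_1$.

Suppose that $M<\delta_1$. Then $\ell<\delta_1$ and $\|z(0)\|_2<\delta_1$. Let $T'\le T$ be maximal such that $\|z\|_2\le\delta_1$ on $[0,T']$. By Lemma \ref{energy}, Proposition \ref{stability} applies to the part of each of the $n$ intervals that lies in $[0,T']$. Applying it successively gives $\|z\|_2\le M<\delta_1$ on $[0,T']$. Hence $T'=T$, and at time $T$,
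$$\Err(T;u_0)\le\|p_hu_h-u_h\|_2+\|z\|_2+\|v-u\|_2\ls h+M+\ell\ls M.$$
In both cases, (iii) holds with $B=\delta^{-1}\log(2C_1)$ and $A=C(d,p,R)/\delta_1$.

Part (i) follows from (iii) with $I=\R$ and Theorem \ref{scattering}. For (ii), the solution is global and bounded in $H^1$, and $\sigma(d+2)/2=\rho$. Since $H^1\subset L^\rho$, we have $S_{[-T,T]}(u)\ls T$. We apply (iii) with $I=[-|t|,|t|]$ and absorb $|t|^{1/4}$ into the exponential.
\end{proof}

\begin{rem}\label{small}
In the energy-critical case, the profile of $u$ is used only to obtain $\|D_hz\|_2\le\delta$. If $\lambda=1$ and $\|u_0\|_{H^1}$ is small, this follows directly from the conservation of the two energies. Hence $A$ is uniform on a small ball of $H^1$.
\end{rem}

\section{Optimality (Proof of Theorem \ref{sharp})}\label{secsharp}

\subsection{The rate of convergence}
We prove (i) with $(-\Delta)^\alpha$ and $(-\Delta_h)^\alpha$ in place of $-\Delta$ and $-\Delta_h$. Here either $\alpha=1$, or $(d,\alpha,p,\lambda)$ lies in the fractional range of \cite[Theorem 1.1]{HY2}. In all these cases the continuum equation is globally well-posed in $H^\alpha\subset L^{p+1}$, and bounded sets of data give bounded sets of solutions. We show that
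\begin{equation}\label{lower}
\Sigma:=\sup_{\|\psi\|_{H^\alpha}<r}\Err(t;u_0+\psi)\ge cr\min\Big\{1,\ h^\alpha+(h^2|t|)^{\frac\alpha{2+2\alpha}}\Big\}.
\end{equation}

Fix $h$, $t$ and $0<k\le2\pi/h$, and put $b=b(k)=\frac{\sin(hk/2)}{hk/2}\in[0,1)$. Take $\varphi\in C_c^\infty(\R^d)$ with $\|\varphi\|_2=1$. Let $\varphi_L=L^{-d/2}\varphi(x/L)e^{ikx_1}$, and let $\varphi_L^\sharp$ be its restriction to $h\Z^d$. We consider the data $u_0+a\varphi_L$ with $a=\frac r2\la k\ra^{-\alpha}$, and let $L\to\infty$. Note that $\|a\varphi_L\|_{H^\alpha}\to r/2$ and $\|\varphi_L^\sharp\|_2\to1$.

The functions $\varphi_L$ and $\varphi_L^\sharp$ tend to zero in $L^{p+1}$ and weakly in $L^2$. Up to errors that are $o(1)$ in $L^2$, they satisfy the identities for a plane wave:
\begin{align*}
(-\Delta)^\alpha\varphi_L&=k^{2\alpha}\varphi_L,&(-\Delta_h)^\alpha\varphi_L^\sharp&=(bk)^{2\alpha}\varphi_L^\sharp,\\
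(\varphi_L)_h&=be^{ihk/2}\varphi_L^\sharp,&p_h^*\varphi_L&=b^2\varphi_L^\sharp.
\end{align*}
Here $p_h^*$ is the adjoint of $p_h$, and the last identity comes from $\frac1h\int_{-h}^h(1-\frac{|y|}h)e^{iky}dy=b^2$.

Pair the continuum equation with $\varphi_L$ and the lattice equation with $\varphi_L^\sharp$. The solutions are bounded in $L^{p+1}$, uniformly in $L$ and in time, so the nonlinear terms tend to zero. Solving the two resulting scalar equations, we obtain
$$\la u(t),\varphi_L\ra\to ae^{-itk^{2\alpha}},\qquad\la p_hu_h(t),\varphi_L\ra\to ab^3e^{ihk/2}e^{-it(bk)^{2\alpha}}.$$
Therefore
$$\Sigma\ge\frac r2\la k\ra^{-\alpha}\big|b^3e^{i\Theta(k)}-1\big|,\qquad\Theta(k)=\frac{hk}2+tk^{2\alpha}(1-b^{2\alpha}).$$
The choice $k=2\pi/h$ gives $b=0$ and $\Sigma\ge crh^\alpha$. For any fixed $C_0$, this proves \eqref{lower} when $|t|\le C_0h^{2\alpha}$.

Suppose that $|t|>C_0h^{2\alpha}$. Since $1-b^{2\alpha}\sim h^2k^2$, we have $|\Theta(k)|\ge c|t|h^2k^{2+2\alpha}-\pi$. Thus $|\Theta(k_0)|\ge\pi$ for some $k_0\sim(h^2|t|)^{-1/(2+2\alpha)}$, and $k_0\le2\pi/h$ if $C_0$ is large. As $\Theta(0+)=0$, there is $k\le k_0$ with $|\Theta(k)|=\pi$. This gives $\Sigma\ge\frac r2\la k_0\ra^{-\alpha}$ and completes the proof of \eqref{lower}.

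Finally, let $t\ne0$ and $\omega(h)=o(h^{\alpha/(1+\alpha)})$. The sets
$$\big\{u_0:\Err(t;u_0)\le n\,\omega(h)\text{ for all }h\le1/n\big\},\qquad n\ge1,$$
are closed in $H^\alpha$ by continuous dependence, and they have empty interior by \eqref{lower}. So their union is meagre.\qed

\subsection{The exponential factor}
We now prove (ii). We will find two initial data with the same discretization whose continuum solutions separate in time $O(\log(1/h))$. Let $F(\zeta)=-|\zeta|^{p-1}\zeta$, and regard $L^2(\R^2)$ as a real Hilbert space.

By Mizumachi \cite[Theorems 1 and 2]{M}, equation \eqref{NLS} has a vortex standing wave $e^{it}Q$, with $Q\in H^2(\R^2)$, which is linearly unstable. That is, the complexification of
$$\mathcal Az=i(\Delta-1)z-iF'(Q)z$$
has an eigenvalue with positive real part. Let $L=e^{\mathcal A}$. The coefficient $F'(Q)$ is bounded and vanishes at infinity. By local smoothing and the Aubin--Lions lemma, the map $f\mapsto F'(Q)e^{it(\Delta-1)}f$ is therefore compact from $L^2$ to $L^2([0,1]\times\R^2)$. By Duhamel's formula, $L$ is a compact perturbation of the unitary operator $e^{i(\Delta-1)}$. So its spectrum outside the unit circle consists of isolated eigenvalues of finite multiplicity, and there is at least one.

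It follows that there are a spectral decomposition $L^2=E_+\oplus E_-$ with $0<\dim E_+<\infty$, numbers $a>b>1$, and an equivalent norm $|z|_*=\max\{|z_+|_*,|z_-|_*\}$, such that
$$|Lz_+|_*\ge a|z_+|_*,\qquad|Lz_-|_*\le b|z_-|_*.$$

Write a solution as $e^{it}(Q+z(t))$, with $\|z(0)\|_{H^1}\le1$. Since $p<3$, the conservation laws bound $z(t)$ in $H^1$ for all times. Let $\theta=\min\{p-1,\frac12\}$. The remainder $F(Q+z)-F(Q)-F'(Q)z$ is $O(|z|^{\min\{p,2\}}+|z|^p)$. By the Gagliardo--Nirenberg inequality, its norm in $L^{2/(1+\theta)}$ is $O(\|z\|_2^{1+\theta})$. Strichartz estimates and Gronwall's lemma give
$$\|z(n+t)-e^{t\mathcal A}z(n)\|_2\ls\sup_{[n,n+t]}\|z\|_2^{1+\theta},\qquad0\le t\le1.$$
By continuity in $t$, there are $C,c_0>0$ such that
\begin{equation}\label{step}
|z(n+1)-Lz(n)|_*\le C|z(n)|_*^{1+\theta}\qquad\text{whenever }|z(n)|_*\le c_0.
\end{equation}
We decrease $c_0$ so that $Cc_0^\theta\le\frac{a-b}2$. Then \eqref{step} shows that
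\begin{equation}\label{cone}
|z_-(n)|_*\le|z_+(n)|_*\le c_0\quad\Longrightarrow\quad|z_-(n+1)|_*\le\tfrac{a+b}2|z_+(n)|_*\le|z_+(n+1)|_*.
\end{equation}

The space $E_-^\perp$ is finite-dimensional and invariant under the adjoint group $e^{t\mathcal A^*}$. Hence it lies in the domain of $\mathcal A^*$, which is $H^2$. Choose $0\ne\phi\in E_-^\perp$ and $\varphi\in C_c^\infty$ with $\operatorname{Re}\la\varphi,\partial_1\phi\ra\ne0$. Put
$$\psi=h^2\partial_1\big(\sin^2(\pi x_1/h)\varphi\big).$$
Then $\|\psi\|_{H^1}\ls1$, and the discretization of $\psi$ is zero. By the Riemann--Lebesgue lemma,
$$h^{-2}\operatorname{Re}\la\psi,\phi\ra\to-\tfrac12\operatorname{Re}\la\varphi,\partial_1\phi\ra\qquad\text{as }h\to0.$$
So $|\psi_+|_*\gtrsim h^2$ for small $h$, and there is an integer $n_0\ls\log(1/h)$ with
$$|L^{n_0}\psi_+|_*\ge|L^{n_0}\psi_-|_*+3.$$

Take $z(0)=\kappa\psi$ with $\kappa=h^N$, where $N$ is a large constant independent of $h$. By induction, \eqref{step} gives $|z(n)|_*\le C_3^{n+1}\kappa\le c_0$ for $n\le n_0$, and then
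$$|z(n_0)-\kappa L^{n_0}\psi|_*\le C_4^{n_0}\kappa^{1+\theta}\le\kappa,$$
with $C_3,C_4$ independent of $h$ and $N$. Thus $|z_+(n_0)|_*\ge|z_-(n_0)|_*+\kappa$. By \eqref{cone}, we have $|z(n)|_*>c_0$ for some $n\ls\log(1/h)$. The data $Q$ and $Q+\kappa\psi$ produce the same lattice solution, so
$$\Err(n;Q)+\Err(n;Q+\kappa\psi)\ge\|z(n)\|_2\gtrsim c_0.$$
This proves (ii) with $R=\|Q\|_{H^1}+1$.\qed

\appendix

\section{Well-posedness and Scattering Theory for NLS}

We use the following standard facts; see \cite[Chapters 4 and 6]{Caz} and \cite{KT}. If $i\partial_tu+\Delta u=f$ on $J\times\R^d$ and $a\in J$, then $\|u\|_X\ls\|u(a)\|_2+\|f\|_Y$. Under \eqref{range}, each $u_0\in H^1$ has a unique maximal solution of \eqref{NLS} that is continuous in $H^1$ and satisfies $u,\nabla u\in X$ on compact subintervals of its lifespan. On such intervals $S_J(u)<\infty$, by Sobolev's inequality. The map $u_0\mapsto u(t)$ is continuous from $H^1$ to $L^2$. The solution conserves $\|u\|_2$ and
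$$E(u)=\tfrac12\|\nabla u\|_2^2+\tfrac\lambda{p+1}\|u\|_{p+1}^{p+1}.$$
If $p<1+\frac4d$, it is global, and its $H^1$ norm is bounded in terms of $\|u_0\|_{H^1}$.

\begin{thm}[Global space-time bounds]\label{scattering}
Assume \eqref{range}, $\lambda=1$ and $p\ge1+\frac4d$. If $\|u_0\|_{H^1}\le R$, then $u$ is global and
$$\|u\|_{L^\infty(\R;H^1)}+S_\R(u)\le C(d,p,R).$$
\end{thm}

Between the two critical powers, this is due to Ginibre and Velo \cite{GV} for $d\ge3$ (see also \cite{TVZ}) and to Nakanishi \cite{N} for $d=1,2$. The mass-critical case is due to Dodson \cite{D}. The energy-critical case is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} for $d=3$, Ryckman and Visan \cite{RV} for $d=4$, and Visan \cite{V} for $d\ge5$.

\begin{lem}[Tightness in frequency]\label{tight}
If $p$ is energy-critical and $S_I(u)<\infty$, then
$$\sup_{t\in I}\|(1-P_{\le N})\nabla u(t)\|_2\to0\qquad\text{as }N\to\infty.$$
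\end{lem}

\begin{proof}
Divide $I$ into finitely many intervals on which the size of $u$ is small. The Strichartz estimates and \eqref{holder} give $\nabla u\in X$ on $I$. Hence $f=\nabla(|u|^{p-1}u)$ belongs to $L^{\rho'}(I\times\R^d)$. By the Strichartz estimates again, the supremum is at most a constant times
$$\|(1-P_{\le N})\nabla u_0\|_2+\|(1-P_{\le N})f\|_{L^{\rho'}(I\times\R^d)},$$
which tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \textit{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).

\bibitem{CS} R. Carles and C. Su, \textit{Scattering and uniform in time error estimates for splitting method in NLS}, arXiv:2110.14258.

\bibitem{Caz} T. Cazenave, \textit{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{Cha} Q. Chauleur, \textit{Growth of Sobolev norms and strong convergence for the discrete nonlinear Schr\"odinger equation}, arXiv:2306.15274.

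\bibitem{Ch} B. Choi, \textit{Long-time continuum limits for twisted Schr\"odinger lattices}, arXiv:2609.34081.

\bibitem{CA} B. Choi and A. Aceves, \textit{Continuum limit of 2D fractional nonlinear Schr\"odinger equation}, arXiv:2207.10161.

\bibitem{CK} M. Christ and A. Kiselev, \textit{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \textit{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008).

\bibitem{D} B. Dodson, \textit{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation}: for $d\ge3$, J. Amer. Math. Soc. 25 (2012); for $d=2$, Duke Math. J. 165 (2016); for $d=1$, Amer. J. Math. 138 (2016).

\bibitem{GV} J. Ginibre and G. Velo, \textit{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 64 (1985).

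\bibitem{HKNY} Y. Hong, C. Kwak, S. Nakamura and C. Yang, \textit{Finite difference scheme for two-dimensional periodic nonlinear Schr\"odinger equations}, arXiv:1904.09640.

\bibitem{HKY} Y. Hong, C. Kwak and C. Yang, \textit{On the continuum limit for the discrete nonlinear Schr\"odinger equation on a large finite cubic lattice}, arXiv:2106.13417.

\bibitem{HY1} Y. Hong and C. Yang, \textit{Uniform Strichartz estimates on the lattice}, arXiv:1806.07093.

\bibitem{HY2} Y. Hong and C. Yang, \textit{Strong convergence for discrete nonlinear Schr\"odinger equations in the continuum limit}, SIAM J. Math. Anal. 51 (2019); arXiv:1806.07542.

\bibitem{IZ} L. I. Ignat and E. Zuazua, \textit{Numerical dispersive schemes for the nonlinear Schr\"odinger equation}, SIAM J. Numer. Anal. 47 (2009).

\bibitem{KT} M. Keel and T. Tao, \textit{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{KLS} K. Kirkpatrick, E. Lenzmann and G. Staffilani, \textit{On the continuum limit for discrete NLS with long-range lattice interactions}, Comm. Math. Phys. 317 (2013).

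\bibitem{M} T. Mizumachi, \textit{Instability of vortex solitons for 2D focusing NLS}, Adv. Differential Equations 12 (2007); arXiv:math/0605032.

\bibitem{N} K. Nakanishi, \textit{Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. 169 (1999).

\bibitem{O} Z. Ouyang, \textit{Lattice approximations to NLS}, arXiv:2410.18949.

\bibitem{RV} E. Ryckman and M. Visan, \textit{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. 129 (2007).

\bibitem{SK} A. Stefanov and P. G. Kevrekidis, \textit{Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations}, Nonlinearity 18 (2005).

\bibitem{T} T. Tao, \textit{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. 4 (2007).

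\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, \textit{The nonlinear Schr\"odinger equation with combined power-type nonlinearities}, Comm. Partial Differential Equations 32 (2007).

\bibitem{V} M. Visan, \textit{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. 138 (2007).

\bibitem{W} J. Wang, \textit{Continuum limit of 3D fractional nonlinear Schr\"odinger equation}, arXiv:2501.10737.

\end{thebibliography}
\end{document}
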